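\documentclass[twocolumn,amssymb,nobibnotes,aps,prl]{revtex4}
\usepackage{amsmath,amssymb}
\newcommand{\ex}[1]{\langle #1\rangle_{\rm ex}}
\begin{document}

\title{How accurately does Young's equation hold on the nanoscale?
Finite-size expansion of the contact angle of a binary fluid in a slit pore}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
In a slit pore whose walls prefer opposite components of a demixed binary
fluid, the interface runs obliquely from one wall to the other. Simulations
show that its inclination is close to Young's angle even when the width $D$ is
eight particle diameters. We derive the deviation from Young's equation through
order $D^{-3}$ by combining an exact force balance with the gradient expansion
of capillary-wave theory. There is no term of order $1/D$. The term of order
$D^{-2}$ consists of a part due to the tails of the wall potentials and a
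universal thermal part. At the center of a long slit the latter adds
$(5\pi/24)\,k_BT\cos\theta\sin^2\theta/(\gamma D^2)$ to $\cos\theta$, where
$\gamma$ is the interfacial tension. The line tension $\tau$ first enters at
order $D^{-3}$, and only by changing the width in the thermal part to
$D+2\tau/(\gamma\sin\theta)$. The result covers any aspect ratio of the
simulation box and has no adjustable parameter.
\end{abstract}
\maketitle

{\bf Introduction and Motivation}:
Descriptions of fluids in nanopores commonly use a contact angle borrowed from
macroscopic capillarity. For a demixed binary ($A+B$) fluid this angle,
measured through the $A$-rich phase, obeys Young's equation \cite{young,rw}
\begin{equation}\label{young}
\gamma\cos\theta_Y=S\equiv\gamma_{wB}-\gamma_{wA}.
\end{equation}
Here $\gamma$ is the $A$--$B$ interfacial tension and $\gamma_{wA}$,
$\gamma_{wB}$ are the wall tensions of the two phases. Das and Binder \cite{db}
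tested Eq.~(\ref{young}) for a symmetric Lennard-Jones mixture between
``antisymmetric'' walls. They computed $\gamma$ and $S$ separately, and found
that $\theta_Y$ agrees well with the inclination of the interface in a slit
eight diameters wide. Later simulations confirmed the underlying balance of
forces \cite{seveno,yama} and obtained line tensions in slits from the stress
tensor \cite{bey}.

Such tests do not tell us by what law the error of Eq.~(\ref{young}) depends on
the width $D$. The closest analysis is that of Block {\it et al.}
\cite{block}, for the Ising version of the same geometry. Minimizing the free
energy of a plane interface, they obtain an extra term
$(2/D)\sin^2\theta\,\partial\tau/\partial\theta$, where $\tau$ is the line
tension, and then neglect it for large $D$. Similar terms occur for droplets
\cite{snd}. The bending of menisci by long-range wall forces is known from the
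augmented Young--Laplace equation, recently applied to slits by Iwamatsu
\cite{iwa}, but that equation omits capillary waves. Fluctuations near a
contact line have been studied for a one-dimensional profile \cite{bel}. For a
two-dimensional interface, confined capillary waves are known to produce a
universal Casimir free energy \cite{luscher,privman}. To our knowledge their
effect on the contact angle has not been calculated.

The aim of the present work is to obtain the complete finite-size form of
Young's equation for the model of Ref.~\cite{db}, through order $D^{-3}$. We
calculate the tangential force transmitted across a plane parallel to the walls
in two ways, first from the two pure phases and then from the fluctuating
interface. Equating the two gives the result, Eqs.~(\ref{main})--(\ref{C3}).

{\bf Model and Assumptions}:
The particles interact by truncated pair potentials of diameter $\sigma$ that
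are invariant under $A\leftrightarrow B$. They occupy $0<z<D$, and the system
has period $L$ along $y$. The wall potentials are \cite{db}
\begin{equation}\label{pot}
u_A=u_r(z)-a\,z_0^{-3},\qquad u_B=u_r(z)-a\,z_1^{-3},
\end{equation}
with $z_0=z+\delta$, $z_1=D+\delta-z$ and $\delta=\sigma/2$. The repulsion is
$u_r\propto z_0^{-9}+z_1^{-9}$, and $a=(2\pi\rho^*/3)\varepsilon_a\sigma^3$ in
the notation of Ref.~\cite{db}. Superscripts $A$, $B$ label the phases, and
$m=\rho_A^A-\rho_A^B=\rho_B^B-\rho_B^A$ is the jump of the bulk partial
densities.

We compare slit and bulk at equal temperature and chemical potentials
$\mu_A=\mu_B=\mu$. If the mean density is fixed instead, $\mu$ shifts by
$O(1/D)$, and $\gamma$ and $S$ must be taken at the shifted value.

Consider one interface, with the $B$-rich film on its left and the $A$-rich
film on its right. Let $x_1$ and $x_2$ lie deep inside these films. We locate
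the interface layer by layer with the lever rule \cite{block} for
$\psi=\rho_A-\rho_B$,
\begin{equation}\label{lever}
\int_{x_1}^{x_2}\!\psi\,dx=\psi^B(z)[\bar h(z)-x_1]+\psi^A(z)[x_2-\bar h(z)],
\end{equation}
and define the local angle by $\cot\theta(z)=d\bar h/dz$. This angle is
unaffected by sliding of the interface along the slit. It corresponds to the
slope of the $y$-averaged position used in Ref.~\cite{db}. We write
$s=\sin\theta_Y$ and $c=\cos\theta_Y$.

We make the two standard assumptions of capillary-wave theory.

(i) Wetting is partial ($s>0$), and correlations in the pure phases decay over
a microscopic length $\xi$. These phases then respond locally to slowly varying
potentials.

(ii) On scales much larger than $\xi$, the only soft variable is the position
$x=h(y,z)$ of a rough interface whose ends slide freely. Its effective
Hamiltonian and its local observables have expansions in derivatives of $h$.

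No particular Hamiltonian is postulated. As in effective string theory
\cite{est}, all terms allowed by symmetry are admitted. We expand for
$D\to\infty$ at fixed $z/D$, $L/D$ and $\theta_Y$, and $O(D^{-4})$ is
understood to include possible logarithmic factors.

{\bf Force Balance and Bulk Contact Angle}:
We begin with a control-volume argument of the type used in Ref.~\cite{yama}.
Let $P_{ij}(x,z)$ be the mean Irving--Kirkwood pressure tensor \cite{ik}. The
walls exert no force along $x$, so
\begin{equation}
\partial_xP_{xx}+\partial_zP_{xz}=0.
\end{equation}
We integrate over $x_1<x<x_2$, $0<z'<z$. No particle or bond crosses the plane
$z=0$, and hence
\begin{equation}\label{sum}
J(z)\equiv-\int_{x_1}^{x_2}\!P_{xz}\,dx
=\int_0^z\![P^A_{xx}-P^B_{xx}]\,dz'.
\end{equation}
This holds exactly for every $D$. Its right side refers only to laterally
homogeneous films, and so contains no property of the contact lines.

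For an isolated wall, $\gamma_{w\alpha}=\int_0^\infty(p_b-P^\alpha_{xx})\,dz$,
where $p_b$ is the bulk pressure \cite{rw}. Thus $J(\infty)=S$. Far from the
wall, assumption (i) and the Gibbs--Duhem relation give
\begin{equation}\label{gd}
P^\alpha_{xx}=p_b-\rho_A^\alpha u_A-\rho_B^\alpha u_B+O(u'',u^2).
\end{equation}
For one wall, therefore, $J=S-ma/(2z_0^2)+O(z^{-4})$.

The second wall adds the weak potential $v=-az_1^{-3}$, acting on the $B$
particles. By Eq.~(\ref{gd}) this changes $J$ by $m\int_0^zv\,dz'$. Near $z=0$
it also acts on the adsorbed layer, as a shift of $\mu_B$ by
$a/D^3+O(D^{-4})$. By the Gibbs adsorption equation this adds $a\Gamma_w/D^3$.
Here $\Gamma_w$ is the excess adsorption of $B$ at the isolated lower wall in
the $A$-rich phase, minus that in the $B$-rich phase, both referred to $z=0$.
Altogether,
\begin{align}\label{J}
J(z)={}&S-\frac{ma}{2}\Big[\frac1{z_0^2}+\frac1{z_1^2}
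-\frac1{(D+\delta)^2}\Big]\nonumber\\
&+\frac{a\Gamma_w}{D^3}+O(D^{-4}).
\end{align}
Although we treated the walls differently, Eq.~(\ref{J}) has the required
symmetry $J(D-z)=J(z)$.

{\bf Fluctuating interfaces in nano-confinement}:
We next express $J$ through the shape of the interface. An unbounded plane
interface with slopes $p=\partial_zh$, $q=\partial_yh$ has the free energy
\begin{equation}
f(p,q)=\gamma N,\qquad N=\sqrt{1+p^2+q^2},
\end{equation}
per unit area of the $yz$-plane. Its normal is $\vec n=(1,-q,-p)/N$. By the
mechanical definition of $\gamma$ \cite{rw}, its excess pressure tensor
integrated along $\vec n$ is $-\gamma(\delta_{ij}-n_in_j)$. Integrating along
$x$ instead brings a factor $N$, so the transmitted force is
\begin{equation}\label{jplane}
j=\gamma p/N=f_p(p,q).
\end{equation}
Subscripts on $f$ and on the displacement fields denote derivatives. Since
$\gamma$ is the macroscopic tension, Eq.~(\ref{jplane}) includes all
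fluctuations of the unbounded interface.

In the slit we write $h=\bar h(z)+\eta(y,z)$. Capillary waves much shorter than
$D$ are already counted in $\gamma$. Those that feel the confinement have
wavelengths of order $D$ and slopes of order $(k_BT/\gamma)^{1/2}/D$, and each
further derivative costs another factor $1/D$. We denote by $\ex{\cdots}$ an
average in the slit minus the same average on the unbounded interface.

By assumption (ii), $J$ is the average of a local series in the derivatives of
$h$ and in the wall potentials. Its terms fall into three classes.

(a) Terms built from first derivatives and from $u=(u_A+u_B)/2$. They must
reproduce Eq.~(\ref{jplane}) for every uniform slope, at chemical potential
$\mu-u$. They therefore sum to $f_p(h_z,h_y)$, with $\gamma$ replaced by
\begin{equation}\label{gz}
\gamma(z)=\gamma-\tfrac12a\Gamma_{AB}\,(z_0^{-3}+z_1^{-3}),
\end{equation}
where $\Gamma_{AB}=-d\gamma/d\mu$ is the total adsorption at the free
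interface.

(b) Terms with one additional factor, which is either a second derivative of
$h$ or $u_A-u_B$. The fluid is invariant under $\vec r\to-\vec r$ combined with
$A\leftrightarrow B$, which sends $h(y,z)$ to $-h(-y,-z)$. This leaves $P_{xz}$
and the first derivatives unchanged, but reverses the additional factor. These
terms are therefore absent, and the same is true in the Hamiltonian.

(c) All other terms. The lowest are $(\partial^2h)^2$, $\partial^3h$ and
$\partial_z(u_A-u_B)$. For a profile varying on the scale $D$ they are at most
$O(D^{-2})$, so Eq.~(\ref{J}) forces $\bar h_z=\cot\theta_Y+O(D^{-2})$.
Inserting this estimate shows that their averages are in fact $O(D^{-4})$.

By the same symmetry, the position defined in Eq.~(\ref{lever}) can differ from
the mean of $h$ only by terms of type (b) or higher. These are $O(D^{-3})$ and
change the slope by $O(D^{-4})$.

It remains to expand class (a) in $\eta$. At $p=c/s$, $q=0$,
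\begin{align}
f_{pp}&=\gamma s^3,& f_{qq}&=\gamma s,\nonumber\\
f_{ppp}&=-3\gamma cs^4,& f_{pqq}&=-\gamma cs^2,
\end{align}
and derivatives odd in $q$ vanish. The cubic terms of the Hamiltonian are
smaller than the quadratic ones by $1/D$. An average of three gradients of
$\eta$ vanishes in the Gaussian ensemble and needs one cubic vertex, so it is
$O(D^{-4})$. Hence
\begin{align}\label{local}
J(z)={}&\gamma(z)\cos\theta(z)\nonumber\\
&-\tfrac12\gamma cs^2\big[3s^2\ex{\eta_z^2}+\ex{\eta_y^2}\big]+O(D^{-4}).
\end{align}

The two averages are $O(D^{-2})$, and we need them to relative order $1/D$. In
the interior of the slit the Gaussian theory is corrected by two cubic
vertices, one quartic vertex, bending rigidity, and the variation of the
stiffnesses with $\bar h_z$. All of these are of relative order $D^{-2}$. A
correction of relative order $1/D$ can come only from the contact lines.

{\bf Role of the line tension}:
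Everything within a microscopic distance of a wall, including layering and
anharmonicity, is represented by a Hamiltonian on the contact line. Its terms
linear in $\eta$ affect only the mean profile, which away from the walls is
already fixed by Eq.~(\ref{sum}). Translational invariance along $x$ allows
only derivatives of $\eta$ in the nonlinear terms. The leading boundary
condition is thus $\eta_z=0$.

The line terms of relative order $1/D$ are $\eta_y^2$, $\eta_y\eta_z$ and
$\eta_z^2$. The second is odd under $y\to-y$. The third has no first-order
effect, since $\eta_z=0$ at the wall. The two walls are equivalent by symmetry,
so one constant $b$ remains:
\begin{align}\label{H2}
\mathcal H_2={}&\frac\gamma2\int dy\int_0^D dz\,(s^3\eta_z^2+s\,\eta_y^2)
\nonumber\\
&+\frac b2\int dy\,\big[\eta_y^2(y,0)+\eta_y^2(y,D)\big].
\end{align}

Rotational invariance fixes $b$. For $L\to\infty$, the excess free energy per
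unit length of the entire domain wall is
\begin{equation}
\Sigma=\frac{\gamma D}{s}-\frac{SDc}{s}+2\tau=\gamma sD+2\tau,
\end{equation}
up to $O(1/D)$. This defines $\tau$ relative to the planes $z=0$ and $z=D$.
Turning the domain wall about the $z$-axis leaves $\Sigma$ unchanged. A
long-wavelength distortion $\eta(y)$ therefore costs only its extra length,
$(\Sigma/2)\int\eta_y^2\,dy$. In Eq.~(\ref{H2}) it costs
$\frac12(\gamma sD+2b)\int\eta_y^2\,dy$. Hence $b=\tau$.

For a mode $e^{iky}$ the boundary condition at $z=0$ becomes
$\gamma s^3\eta_z=\tau k^2\eta$. To first order in $k\ell$ it is obeyed by the
interior solution $\cosh[k(z+\ell)/s]$ if $\ell=\tau/(\gamma s)$. The line
tension thus moves each free boundary outward by $\ell$. We define
\begin{equation}\label{star}
D_*=D+\frac{2\tau}{\gamma s},\qquad z_*=z+\frac{\tau}{\gamma s}.
\end{equation}
Both $D$ and $\tau$ depend on where the nominal wall planes are placed
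\cite{snd}. The width $D_*=\Sigma/(\gamma s)$ does not, as is necessary for a
quantity that enters an observable.

{\bf Finite-size form of Young's equation}:
With $w=z_*/s$, $W=D_*/s$ and $K=\gamma s^2$, the Hamiltonian becomes
$(K/2)\int dy\,dw\,(\eta_w^2+\eta_y^2)$ on $0<w<W$, with free ends. Its
covariance is $(k_BT/KL)\sum_ke^{ik(y-y')}G_k$, where $k=2\pi n/L$. For
$k\neq0$,
\begin{align}\label{G}
G_k={}&\frac{e^{-|k||w-w'|}}{2|k|}
+\frac{\cosh k(w-w')}{|k|(e^{2|k|W}-1)}\nonumber\\
&+\frac{\cosh k(W-w-w')}{2k\sinh kW}.
\end{align}
For $k=0$ the slope $\eta_w$ is white noise, so in correlations of gradients we
may use $G_0=-|w-w'|/2$.

In units of $k_BT/K$, the first term of Eq.~(\ref{G}) and $G_0$ sum to
$-(2\pi)^{-1}\ln|2\sinh(\pi\zeta/L)|$, with $\zeta=w-w'+i(y-y')$. Subtracting
the covariance $-(2\pi)^{-1}\ln|\zeta|$ of the unbounded interface leaves
${\rm const}-\pi\,{\rm Re}\,\zeta^2/(12L^2)+O(\zeta^4)$. We now differentiate
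at coinciding points and find
\begin{equation}\label{corr}
\ex{\eta_y^2}=\frac{k_BT}{K}(g_r+g_t),\quad
\ex{\eta_w^2}=\frac{k_BT}{K}(g_r-g_t),
\end{equation}
where
\begin{align}
g_r&=\frac1L\sum_{k>0}\frac{k\cosh k(W-2w)}{\sinh kW},\label{gr}\\
g_t&=\frac2L\sum_{k>0}\frac{k}{e^{2kW}-1}-\frac{\pi}{6L^2}.\label{gt}
\end{align}
Both sums converge, so no cutoff enters. Since $s\eta_z=\eta_w$, the
fluctuation term of Eq.~(\ref{local}) equals $-ck_BT(2g_r-g_t)$. We arrive at
our main result,
\begin{equation}\label{main}
\boxed{\;[\gamma(z)-k_BT\,\Phi(z)]\cos\theta(z)=J(z)+O(D^{-4})\;}
\end{equation}
with $\Phi=2g_r-g_t$, and with $J(z)$ and $\gamma(z)$ given by Eqs.~(\ref{J})
and (\ref{gz}).

For $L\gg W$, Euler--Maclaurin summation gives
$g_r=\pi/[8W^2\sin^2(\pi w/W)]-1/(2WL)$ and $g_t=\pi/(24W^2)-1/(2WL)$, with no
further powers of $W/L$. Then
\begin{equation}\label{Phi}
\Phi=\frac{\pi s^2}{4D_*^2}\Big[\frac1{\sin^2(\pi z_*/D_*)}-\frac16\Big]
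-\frac{s}{2D_*L}.
\end{equation}
At the midplane and for $L\to\infty$, expansion in $1/D$ yields
\begin{equation}\label{mid}
\gamma\cos\theta=\gamma_{wB}-\gamma_{wA}
+\frac{C_2}{D^2}+\frac{C_3}{D^3}+O(D^{-4}),
\end{equation}
\begin{align}
C_2&=\frac{5\pi}{24}\,k_BT\,cs^2-\frac72\,ma,\label{C2}\\
C_3&=-\frac{5\pi}{6}\,\frac{k_BT\tau}{\gamma}\,cs
+a\,(15m\delta+\Gamma_w+8c\,\Gamma_{AB}).\label{C3}
\end{align}
Every quantity on the right can be measured independently of the inclination.
Three consequences follow.

First, there is no $1/D$ term. The term in $\partial\tau/\partial\theta$ of
Ref.~\cite{block} arises when the interface is forced to stay plane up to the
wall. In our description it is a line term linear in $\eta_z$. It deforms the
interface near the wall, and so can change the chord between the contact lines
by an angle $O(1/D)$, but it leaves the interior slope unchanged at that order.
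The line tension reaches this slope only through thermal fluctuations, at order
$D^{-3}$.

Second, even for short-range walls the approach to Young's angle is algebraic
when $\theta_Y\ne\pi/2$, because the thermal part of $C_2$ remains. This part
is universal. Without the $A\leftrightarrow B$ symmetry the terms of class (b)
are allowed, but their averages are $O(D^{-3})$. The amplitude $5\pi/24$
therefore holds for any two fluid phases with short-range forces, between walls
whose Young angles add up to $\pi$.

Third, in a thin periodic box, $\xi\ll L\ll W$, the sums in Eqs.~(\ref{gr}) and
(\ref{gt}) are exponentially small at the center. For $D\to\infty$, to leading
order in $1/L$,
\begin{equation}\label{thin}
\Big(\gamma-\frac{\pi k_BT}{6L^2}\Big)\cos\theta=S.
\end{equation}
Widening the slit does not remove this error. The bracket is the known tension
of a periodic strip \cite{privman}, which is a first check of
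Eq.~(\ref{main}).

{\bf Independent checks}:
The thermal term can also be derived in coordinates in which the area has no
cubic term. Take $L\to\infty$ and short-range walls. Let $\phi\simeq s\eta$ be
the displacement along the normal of the mean plane, and $\theta_\perp$ the
inclination of that plane. The tension transmitted across the strip is
$\gamma+\frac12\gamma\ex{\phi_y^2-\phi_w^2}=\gamma+k_BTg_t$. This is the
$W$-derivative of L\"uscher's free energy $\gamma W-\pi k_BT/(24W)$
\cite{luscher}. The force balance reads
\begin{equation}\label{perp}
(\gamma+k_BTg_t)\cos\theta_\perp=S.
\end{equation}
A point of the surface has $x=w\cos\theta_\perp+\phi\sin\theta_\perp$ and
$z=w\sin\theta_\perp-\phi\cos\theta_\perp$. Eliminating $w$ to second order
gives
\begin{equation}
x=z\cot\theta_\perp+\phi/s+(c/s^2)\,\phi\phi_w .
\end{equation}
By Eq.~(\ref{G}), $\partial_w\langle\phi\phi_w\rangle=2k_BTg_r/\gamma$. Hence
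$\cot\theta=\cot\theta_\perp+2ck_BTg_r/(\gamma s^3)$. Using
$d\cos\theta=s^3\,d\cot\theta$ and Eq.~(\ref{perp}), we recover
$\Phi=2g_r-g_t$.

This calculation also identifies the two parts of $\Phi$. The part $g_t$ is a
Casimir force. The part $g_r$ appears because the interface is rougher near the
walls and is cut obliquely by the layers. At order $D^{-2}$ one must therefore
say how the angle is measured. If positions are averaged along the normal
rather than within layers, $5\pi/24$ in Eq.~(\ref{C2}) becomes $-\pi/24$.

The gradient expansion itself can be tested against a microscopic calculation.
For a general $f(p,q)$ even in $q$, the same steps apply with
$K=(f_{pp}f_{qq})^{1/2}$ and $w=z(f_{qq}/f_{pp})^{1/2}$. Near a single wall
$g_r=\pm1/(8\pi w^2)$ and $g_t=0$, where the upper sign is for a sliding end
and the lower for a pinned one. Constancy of $J$ then requires the slope to
change by
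\begin{equation}\label{gen}
\Delta p=\mp\frac{k_BT}{8\pi Kz^2}\,\frac{\partial\ln K}{\partial p}.
\end{equation}

The ground state of a weakly interacting one-dimensional Bose gas, with mass
$M$ and coupling $g$, is a problem of this kind. There $p$ is the density $n$,
$y$ is imaginary time, $\hbar$ replaces $k_BT$, and $f=Mq^2/(2p)+gp^2/2$. A
hard wall pins $h$. Equation (\ref{gen}) predicts
$\Delta n=-\xi_h/(16\pi z^2)$, with $\xi_h=\hbar/\sqrt{gMn}$. The
long-wavelength Bogoliubov modes vary as $\cos k(z-\xi_h/2)$ \cite{prr}, so the
effective boundary lies at $z=\xi_h/2$. Our rule of shifting the boundary then
predicts the correction factor $1+\xi_h/z$. Both the amplitude and this factor
agree with the large-distance expansion of the profile that Petkovi\'c {\it et
al.} \cite{prr} calculated from the microscopic Hamiltonian.

{\bf Estimates for the Lennard-Jones mixture}:
In units $\sigma=k_BT=1$, Ref.~\cite{db} has $\gamma=0.722$, $m\simeq0.94$,
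$D=8$ and $L=32$, and the slope is measured over $2\le z\le6$. We average
Eqs.~(\ref{J}) and (\ref{Phi}) over this window. We omit the adsorptions, which
were not reported, and at first also $\tau$. This gives
\begin{equation}\label{num}
\cos\theta-\cos\theta_Y\simeq-0.15\,\varepsilon_a+c\,(0.019\,s^2-0.003\,s).
\end{equation}
The two terms have opposite signs, and the thermal one is at most about
$0.006$. The value $\tau\simeq-0.52$ found for neutral walls \cite{db} would
nearly double it. For $\varepsilon_a\le0.2$ the total is at most about $0.03$
in magnitude, in line with the close agreement reported there. These numbers
are only indicative, since at $D=8$ layering extends across the film and higher
orders need not be small. For comparison, Eq.~(\ref{thin}) gives an error of
$3\%$ in $\cos\theta$ for $L=5$, however wide the slit.

{\bf Summary}:
We have obtained the deviation from Young's equation in an antisymmetric slit
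through order $D^{-3}$, as a function of height and box shape. It starts at
order $D^{-2}$, where it contains a universal thermal term, and the line
tension is delayed to order $D^{-3}$. This explains why Young's equation can be
accurate in a slit a few diameters wide, even though the line tension makes a
sizable contribution to the free energy there. The force balance (\ref{sum}) is
exact. The expansion rests on assumptions (i) and (ii), which are standard but
have not been proved for the Lennard-Jones mixture, and it is not uniform as
the wetting or the critical point is approached. No new simulations are
reported. A direct test would be to measure $\bar h(z)$ for several widths at
fixed $\mu$, using truncated wall potentials so that only the thermal term
remains.

\end{document}
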